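\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{problem}[question]{Problem}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{proposition}[question]{Proposition}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\newtheorem{claim}[question]{Claim}
\newtheorem{remark}[question]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[question]{Definition}
\numberwithin{question}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\Var}{\operatorname{Var}}

\title{A universal threshold for finitely dependent percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
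\maketitle

\begin{abstract}
A random subgraph of $\Z^d$ is \emph{$k$-independent} if sets of edges at distance at least $k$ from each other have independent states. Let $p_{k,c}(\Z^d)$ be the critical edge-probability above which all such random graphs contain an infinite component. For fixed $d$ this quantity tends to $1$ as $k$ grows, and the same happens on every tree, however fast it branches.

We show that in high dimensions the range of dependence ceases to matter: for every $k\geqslant 3$,
\[\lim_{d\to\infty}p_{k,c}(\Z^d)=2-\sqrt2=0.5857\ldots\ .\]
The limit is unchanged if $k$ grows with $d$, provided $k=o(d)$, whereas it equals $1$ if $k/d\to\infty$. The upper bound needs only that the edges can be split into $e^{o(d)}$ families, each consisting of independent edges. For site percolation we show that the corresponding limit is $1/2$, and that it drops to $0$ for translation-invariant models. The proofs combine an entropy argument with an isoperimetric inequality for the hypercube.
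\end{abstract}

\section{Introduction}

\subsection{Bond percolation models and $k$-independence}
A \emph{bond percolation model} on a graph $G$ is a probability measure $\mu$ on the subsets of $E(G)$. The edges in the random subset are \emph{open} and the others are \emph{closed}. The \emph{edge-probability} of $\mu$ is $\inf_e\mu(e\text{ is open})$. We say that $\mu$ \emph{percolates} if the open edges almost surely form an infinite component.

\begin{definition}
Two disjoint edge sets are \emph{$k$-distant} if every path from a vertex of one to a vertex of the other has at least $k$ edges. A model is \emph{$k$-independent} if its restrictions to any two $k$-distant sets are independent. The critical probability $p_{k,c}(G)$ is the infimum of those $p$ for which every $k$-independent model on $G$ with edge-probability at least $p$ percolates.
\end{definition}

Our upper bounds hold under a weaker assumption, which makes no reference to distances. It is familiar from Janson's work on large deviations~\cite{Janson}.

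\begin{definition}
A model is \emph{$\Delta$-decomposable} if the edges can be partitioned into at most $\Delta$ classes so that, within each class, the states of the edges are mutually independent.
\end{definition}

\begin{remark}\label{rem:colour}
A ball of radius $k$ in $\Z^d$ has at most $2^k\binom{d+k}{k}$ vertices. By greedy colouring, a $k$-independent model on $\Z^d$ is therefore $\Delta$-decomposable with $\Delta=4d\,2^k\binom{d+k}{k}$. If $k=o(d)$, then $\Delta=e^{o(d)}$.
\end{remark}

\subsection{Critical probabilities and motivation}
Finitely dependent models are what one obtains after renormalising an independent model, and bounds on $p_{k,c}$ are used throughout percolation theory for this reason; see for instance~\cite{BBW,LSS}. Day, Falgas-Ravry and Hancock~\cite{DFH} framed their study of these models around the question of how far local dependence can delay percolation.

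The sequence $p_{k,c}(\Z^d)$ is non-increasing in $d$. Balister and Bollob\'as~\cite{BB} asked for its limit when $k=1$, and the question makes sense for every $k$.

\begin{problem}\label{prob:main}
Given $k$, determine $\lim_{d\to\infty}p_{k,c}(\Z^d)$.
\end{problem}

One might expect the answer to approach $1$ as $k$ grows. This is what happens in any fixed dimension. It is also what happens on trees, which are the usual guide to high-dimensional percolation. We shall see that this expectation is wrong.

\subsection{Previous work on $k$-independent models}
The domination theorem of Liggett, Schonmann and Stacey~\cite{LSS} gives $p_{k,c}(\Z^d)<1$ for all $k$ and all $d\geqslant2$, with a bound that tends to $1$ as $k\to\infty$. For fixed $d$ this behaviour is unavoidable, by a construction in~\cite{DFH}. Trees were treated by Balister and Bollob\'as~\cite{BB} for $k=1$, and by Mathieu and Temmel~\cite{MT} in general. Every infinite locally finite tree $T$ satisfies
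\[p_{k,c}(T)\geqslant 1-\frac{k^k}{(k+1)^{k+1}},\]
with equality once the branching number of $T$ is at least $1+1/k$. Positively associated models were studied by K\"ohler-Schindler and Sulser~\cite{KS}.

The work on Problem~\ref{prob:main} itself has concerned $k=1$. Day, Falgas-Ravry and Hancock~\cite{DFH} proved that $p_{1,c}(\Z^d)\geqslant4-2\sqrt3=0.5358\ldots$ for all $d\geqslant 2$. Falgas-Ravry and Pfenninger~\cite{FP} showed that $p_{1,c}(\Z^2\times K_n)$ tends to this value, and conjectured the same for $\Z^d$. Balister, Johnston, Savery and Scott~\cite{BJSS} obtained $\lim_d p_{1,c}(\Z^d)\leqslant0.5847$ with the help of linear programming. These upper bounds rely on the independence of vertex-disjoint sets of edges, which fails as soon as $k\geqslant2$. We are not aware of any earlier upper bound on $\lim_d p_{k,c}(\Z^d)$ that stays away from $1$ as $k$ grows.

\subsection{Contributions}
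Our main result solves Problem~\ref{prob:main} for all $k\geqslant3$. It also shows that the range of dependence starts to affect the answer only when it is of the same order as the dimension.

\begin{theorem}\label{thm:main}
Let $k=k(d)\geqslant3$. Then, as $d\to\infty$,
\[p_{k,c}(\Z^d)\longrightarrow
\begin{cases}2-\sqrt2&\text{if }k/d\to0,\\ 1&\text{if }k/d\to\infty.\end{cases}\]
\end{theorem}

\noindent The upper bound is a special case of the following.

\begin{theorem}\label{thm:lattice}
For every $p>2-\sqrt2$ there is $c>0$ such that the following holds for all sufficiently large $d$. Every $e^{cd}$-decomposable model on $\Z^d$ with edge-probability at least $p$ percolates, even when restricted to $\Z^2\times\{0,1\}^{d-2}$.
\end{theorem}

Theorem~\ref{thm:lattice} rests on a result about the hypercube $Q_n$. For $p\geqslant1/2$, set
\[\theta(p):=\frac{1+\sqrt{2p-1}}{2}.\]

\begin{theorem}\label{thm:cube}
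For every $p>2-\sqrt2$ and $\eta>0$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $\ell\geqslant1$. Consider an $e^{cn}$-decomposable model with edge-probability at least $p$ on the disjoint union of $\ell$ copies of $Q_n$. The probability that every component has fewer than $(\theta(p)-\eta)2^n$ vertices is at most $\exp(-\ell\, 2^{n/2})$.
\end{theorem}

\noindent Neither $\theta(p)$ nor $2-\sqrt2$ can be improved here (Remark~\ref{rem:sharp}). The size $\theta(p)2^n$ is the one predicted in~\cite{FP} for $1$-independent models.

The method also applies to site percolation. A site percolation model is \emph{$k$-independent} if vertex sets at distance at least $k$ have independent states. Its \emph{induced bond model} declares an edge open when both of its endpoints are open.

\begin{theorem}\label{thm:site}
For every $\rho>0$ there is $c>0$ such that the following holds for all sufficiently large $d$. A site percolation model on $\Z^d$ percolates whenever its induced bond model is $e^{cd}$-decomposable and has edge-probability at least $\rho$.
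\end{theorem}

\begin{corollary}\label{cor:site}
Let $k=k(d)\geqslant3$ satisfy $k=o(d)$.
\begin{enumerate}[(i)]
\item The critical probability for $k$-independent site percolation on $\Z^d$ tends to $1/2$ as $d\to\infty$.
\item For every $p>0$ and all sufficiently large $d$, every translation-invariant $k$-independent site percolation model on $\Z^d$ of density $p$ percolates.
\end{enumerate}
\end{corollary}

Our upper bounds also hold for $k\in\{1,2\}$, but we do not determine the limit in those two cases. We obtain nothing new about $p_{1,c}(\Z^2)$.

\subsection{Organisation of the paper}
The lower bounds are proved in Section~\ref{sec:lower}.

For the upper bound, suppose the cube has no large component, and label its components $\pm1$ in a balanced way. In Section~\ref{sec:decouple} we condition on the labels of an exponentially small proportion of the vertices. This is too little information to change the probability of most edges, but it is enough to make most adjacent labels nearly independent. If $p>2-\sqrt2$, the mean label can then change sign only at a set of exceptional vertices. The isoperimetric inequality of Section~\ref{sec:iso} shows that this set is too thin to cut the cube, and so the labelling cannot be balanced after all.

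Section~\ref{sec:bond} carries out this argument and proves Theorems~\ref{thm:main}--\ref{thm:cube}. Section~\ref{sec:site} deals with site percolation, and Section~\ref{sec:open} lists some open problems.

\subsection{Notation}
We identify $Q_n$ with the group $\Z_2^n$, write $e_1,\dots,e_n$ for its standard basis, and set $N:=2^n$. We write $u\sim v$ if $u$ and $v$ are adjacent. For $X\subseteq Q_n$ let $\dens(X):=|X|/N$. For a function $f$ on $Q_n$, let $\bar f$ and $\Var f$ be its mean and variance under the uniform measure, and let
\[(Af)(u):=\frac1n\sum_{v\sim u}f(v).\]
Logarithms are natural. We write $H$ for Shannon entropy and $I$ for mutual information.

\section{Lower bounds on $p_{k,c}(\Z^d)$}\label{sec:lower}

Let $T_r:=\{v\in\Z^d:\|v\|_\infty=r\}$. A vertex of $T_{r+1}$ has at most one neighbour in $T_r$, which we call its \emph{parent}. As in~\cite{DFH}, we block percolation on these shells. We colour the vertices Red or Blue, and declare an edge open if and only if its endpoints have the same colour. If infinitely many shells are entirely Red and infinitely many are entirely Blue, then all components are finite.

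\begin{proposition}\label{prop:lower}
For all $d\geqslant2$ and $k\geqslant3$ we have $p_{k,c}(\Z^d)\geqslant2-\sqrt2$.
\end{proposition}
\begin{proof}
Let $\theta:=1/\sqrt2$, and let $(\rho_r)_{r\geqslant0}$ be the sequence of period $6$ that begins
\[1,\quad\theta,\quad1-\theta,\quad0,\quad1-\theta,\quad\theta.\]
Give each vertex $v$ an independent uniform variable $U_v\in(0,1)$. Then, whenever $v\in T_r$ has a parent and $r\equiv2\pmod 3$, replace $U_v$ by the variable of its parent. Colour $v\in T_r$ Red if $U_v<\rho_r$, and Blue otherwise.

Vertices sharing a variable are at distance at most $2$, so the model is $3$-independent. All of its components are finite. It remains to check the three kinds of edge that can be closed.
\begin{itemize}
\item Adjacent vertices in the same shell cannot have the same parent, so their colours are independent. If $\rho_r\in\{\theta,1-\theta\}$, an edge inside $T_r$ is open with probability $\theta^2+(1-\theta)^2=2-\sqrt2$.
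\item If $r\equiv1\pmod3$, the endpoints of an edge from $T_r$ to $T_{r+1}$ share a variable. The edge is open with probability $1-(2\theta-1)=2-\sqrt2$.
\item Every other edge between shells is open with probability $\theta>2-\sqrt2$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:sharp}
Restrict the same idea to two opposite facets of $Q_n$, with Red probabilities $1/\sqrt2$ and $1-1/\sqrt2$ and with variables shared along the matching between them. This gives a $2$-independent model of edge-probability $2-\sqrt2$ in which, with high probability, no component has more than $(1/2+o(1))N$ vertices. On the other hand, colouring all vertices Red independently with probability $\theta(p)$ gives Newman's two-state measure (see~\cite{FP}). It has edge-probability $p$, and with high probability no component has more than $(\theta(p)+o(1))N$ vertices.
\end{remark}

\begin{proposition}\label{prop:large}
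If $L$ is a positive integer and $k\geqslant dL$, then $p_{k,c}(\Z^d)\geqslant1-6L^{-1/3}$.
\end{proposition}
\begin{proof}
Take independent standard Gaussians $(\zeta_w)_{w\in\Z^d}$, and let
\[X_v:=L^{-d/2}\sum_{w\in v+\{1,\dots,L\}^d}\zeta_w,\qquad U_v:=\Phi(X_v),\]
where $\Phi$ is the standard normal distribution function. Each $U_v$ is uniform on $(0,1)$. Let $(\rho_r)$ move back and forth between $0$ and $1$ in steps of $1/L$, and colour $v\in T_r$ Red if and only if $U_v<\rho_r$. The model is $dL$-independent and all of its components are finite.

If an edge $uv$ with $u\in T_r$ is closed, then $|U_u-\rho_r|\leqslant|X_u-X_v|+1/L$. Since $\EE(X_u-X_v)^2=2/L$, this has probability at most
\[\PP\bigl(|X_u-X_v|>L^{-1/3}\bigr)+2\bigl(L^{-1/3}+L^{-1}\bigr)\leqslant6L^{-1/3}.\qedhere\]
\end{proof}

\section{Thin sets do not cut the hypercube}\label{sec:iso}

We say that $W\subseteq Q_n$ \emph{separates} a function $f:Q_n\to\{\pm1\}$ if every edge $uv$ with $f(u)\neq f(v)$ has an endpoint in $W$.

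We use the following form of Harper's vertex-isoperimetric inequality~\cite{Harper}, which is also immediate from Talagrand's inequality~\cite[Theorem 1.1]{Talagrand}. There is an absolute constant $a>0$ such that, for every $X\subseteq Q_n$ of density $\alpha$, the set of vertices outside $X$ with a neighbour in $X$ has density at least $a\alpha(1-\alpha)/\sqrt n$.

Suppose $W$ separates $f$, and take $X=f^{-1}(1)\setminus W$. The outer boundary of $X$ lies in $W$, and the densities of $X$ and $f^{-1}(1)$ differ by at most $\dens(W)$. Hence, with $C_0:=4(1+1/a)$,
\begin{equation}\label{eq:harper}
\Var f\leqslant C_0\sqrt n\,\dens(W).
\end{equation}
The order $\sqrt n$ is correct, as the middle layer shows. The exceptional sets we shall meet are only known to have small constant density, so \eqref{eq:harper} is not enough. However, they also have small mass under every slowly varying measure, and we show that this suffices.

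\subsection{Entropy production}
Let $P_t:=e^{t(A-\mathrm{Id})}$ be the semigroup of the continuous-time simple random walk on $Q_n$. It is symmetric, and we apply it to both functions and measures. We have $P_tf(u)=\EE f(u+\xi)$, where $\xi$ is sampled in two steps. First choose $J\subseteq\{1,\dots,n\}$ by including each coordinate independently with probability $\pi:=1-e^{-2t/n}$. Then let $\xi$ be a uniformly random vector supported in $J$. Note that $\EE|J|\leqslant2t$.

For a probability measure $\varphi$ on $Q_n$, define
\[D(\varphi):=\frac{d}{dt}H(P_t\varphi)\Big|_{t=0^+}=\frac1{2n}\sum_u\sum_{v\sim u}\bigl(\varphi(u)-\varphi(v)\bigr)\log\frac{\varphi(u)}{\varphi(v)}\in[0,\infty].\]
The inequality $(x-y)\log(x/y)\geqslant4(\sqrt x-\sqrt y)^2$ gives
\begin{equation}\label{eq:dirichlet}
D(\varphi)\geqslant\frac2n\sum_u\sum_{v\sim u}\Bigl(\sqrt{\varphi(u)}-\sqrt{\varphi(v)}\Bigr)^2.
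\end{equation}
For independent random elements $X,Y,Z$ of $Q_n$, data processing gives
\[H(X+Y+Z)-H(X+Y)=I(Z;X+Y+Z)\leqslant I(Z;X+Z)=H(X+Z)-H(X),\]
an inequality going back to Kaimanovich and Vershik~\cite{KV}. It follows that $H(P_t\varphi)$ is concave in $t$, and so
\begin{equation}\label{eq:concave}
0\leqslant t\,D(P_t\varphi)\leqslant H(P_t\varphi)-H(\varphi)\leqslant t\,D(\varphi).
\end{equation}

\begin{definition}
A set $W\subseteq Q_n$ is \emph{$(t,B)$-thin} if
\[\varphi(W)\leqslant\frac1t+t^{1/4}D(\varphi)\]
for every probability measure $\varphi$ on $Q_n$ with $\max_u\varphi(u)\leqslant B/N$.
\end{definition}

\noindent Taking $\varphi$ uniform, we see that a $(t,B)$-thin set with $B\geqslant1$ has density at most $1/t$.

\begin{proposition}\label{prop:iso}
There is an absolute constant $t_*\geqslant2$ such that the following holds for all $t\geqslant t_*$ and all $n$. If a $(t,n^6)$-thin set separates $f:Q_n\to\{\pm1\}$, then $|\bar f|\geqslant1-7C_0/\sqrt t$.
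\end{proposition}

\subsection{Proof of Proposition~\ref{prop:iso}}
We repeatedly smooth $f$, each time obtaining a much thinner separating set. Put $b:=1/(16C_0)$. Given $t\geqslant1$, a function $f$ and a set $W$, define
\[W':=\bigl\{u:P_t\mathbf 1_W(u)\geqslant b/\sqrt t\bigr\},\qquad
f'(u):=\begin{cases}1&\text{if }P_tf(u)\geqslant0,\\-1&\text{otherwise.}\end{cases}\]
The first lemma applies \eqref{eq:harper} inside random subcubes. Random restrictions were used for related isoperimetric purposes in~\cite{EKLM}.

\begin{lemma}\label{lem:smooth}
If $W$ separates $f$, then $W'$ separates $f'$, and $|\overline{f'}-\bar f|\leqslant3C_0\sqrt t\,\dens(W)$.
\end{lemma}
\begin{proof}
Fix $u$ and let $F:=f(u+\xi)$. Its variance is $V(u):=1-(P_tf(u))^2$. Let $\tilde\xi_j$ be the $j$th coordinate of $\xi$, normalised to have mean $0$ and variance $1$. Then $\EE[\tilde\xi_j\mid J]$ depends only on whether $j\in J$, and has mean $0$ and variance $(1-\pi)/(2-\pi)\leqslant1/2$. Expanding $F$ in products of the $\tilde\xi_j$, we find that $\EE[F\mid J]$ has variance at most $V(u)/2$. Hence $V(u)\leqslant2\,\EE\Var(F\mid J)$.

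Let $w_J(u)$ be the relative density of $W$ in the subcube through $u$ spanned by $J$, so that $\EE w_J(u)=P_t\mathbf 1_W(u)$. Applying \eqref{eq:harper} in this subcube gives
\begin{equation}\label{eq:local}
V(u)\leqslant2\,\EE\min\bigl\{1,\ C_0\sqrt{|J|}\,w_J(u)\bigr\}.
\end{equation}
For each $J$, the average of $w_J(u)$ over $u$ is $\dens(W)$. Since $P_tf$ and $f$ have the same mean, and $|f'-P_tf|=1-|P_tf|\leqslant V$, we get
\[|\overline{f'}-\bar f|\leqslant\bar V\leqslant2C_0\sqrt{2t}\,\dens(W).\]
This proves the second assertion.

As $\PP(|J|>16t)\leqslant1/8$, inequality \eqref{eq:local} also gives $V(u)\leqslant\frac14+8C_0\sqrt t\,P_t\mathbf 1_W(u)$. So if $u\notin W'$, then $V(u)<3/4$ and $|P_tf(u)|>1/2$. Suppose that $u,v\notin W'$ are adjacent and $f'(u)\neq f'(v)$. Then $|P_tf(u)-P_tf(v)|>1$, so $f(u+\xi)\neq f(v+\xi)$ with probability more than $1/2$. On that event one of $u+\xi$ and $v+\xi$ lies in $W$. Thus
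\[\tfrac12<P_t\mathbf 1_W(u)+P_t\mathbf 1_W(v)<2b,\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:thin}
If $t$ exceeds a suitable absolute constant $t_*$ and $W$ is $(t,B)$-thin, then $W'$ is $(t^4,B/t^4)$-thin.
\end{lemma}
\begin{proof}
Let $\varphi$ be a probability measure with $\max\varphi\leqslant B/(t^4N)$, and put $m:=\varphi(W')$. We must show that $m\leqslant t^{-4}+tD(\varphi)$, so we may assume that $m>t^{-4}$.

Let $\psi$ be $\varphi$ conditioned on $W'$. Both $\psi$ and $P_t\psi$ are bounded by $B/N$. By the definition of $W'$,
\[(P_t\psi)(W)=\sum_u\psi(u)P_t\mathbf 1_W(u)\geqslant b/\sqrt t.\]
Since $W$ is thin, $D(P_t\psi)\geqslant\frac b2t^{-3/4}$ whenever $t\geqslant4/b^2$. By \eqref{eq:concave},
\[H(P_t\psi)-H(\psi)\geqslant\tfrac b2\,t^{1/4}.\]

Write $\varphi=m\psi+(1-m)\chi$, where $\chi$ is a probability measure supported outside $W'$ (this term is absent if $m=1$). We have
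\begin{align*}
H(\varphi)&\leqslant mH(\psi)+(1-m)H(\chi)+m\log(e/m),\\
H(P_t\varphi)&\geqslant mH(P_t\psi)+(1-m)H(\chi).
\end{align*}
The second line holds because entropy is concave and is not decreased by $P_t$. Using \eqref{eq:concave} again, we obtain, for $t$ large,
\[tD(\varphi)\geqslant H(P_t\varphi)-H(\varphi)\geqslant m\Bigl(\tfrac b2\,t^{1/4}-1-4\log t\Bigr)\geqslant m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $t_i:=t^{4^i}$, and let $s$ be least with $t_s\geqslant n$. Let $f_0:=f$ and let $W_0$ be the given thin set. For $i<s$, obtain $(f_{i+1},W_{i+1})$ from $(f_i,W_i)$ by the operation above, with time $t_i$.

By the two lemmas, $W_i$ separates $f_i$ and is $(t_i,B_i)$-thin, where $B_i:=n^6/(t_1\cdots t_i)$. If $s\geqslant1$, then $t_s<n^4$ and $t_1\cdots t_s\leqslant t_s^{4/3}<n^6$. So $B_i\geqslant1$, and hence $\dens(W_i)\leqslant1/t_i$, for all $i\leqslant s$. It follows that
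\[|\bar f_s-\bar f|\leqslant3C_0\sum_{i<s}t_i^{-1/2}\leqslant6C_0/\sqrt t.\]
Finally, \eqref{eq:harper} gives $1-|\bar f_s|\leqslant\Var f_s\leqslant C_0\sqrt n/t_s\leqslant C_0/\sqrt t$.
\end{proof}

\section{Decoupling by conditioning}\label{sec:decouple}

Throughout this section the probability space may carry more randomness than the states of the edges.

\subsection{Three preliminary lemmas}
The first lemma is our only use of independence in the proof of Theorem~\ref{thm:cube}.

\begin{lemma}\label{lem:weak}
Consider a $\Delta$-decomposable model with edge-probability at least $p$ on a finite graph, and an event $\mathcal A$ of positive probability. The number of edges $e$ with $\PP(e\text{ is open}\mid\mathcal A)<p-\eps$ is at most
\[\frac{\Delta}{2\eps^2}\log\frac1{\PP(\mathcal A)}.\]
\end{lemma}
\begin{proof}
Suppose that one class contains $m$ such edges. Let $Y$ be the expected number of them that are open, minus the actual number. Then $\EE[Y\mid\mathcal A]\geqslant\eps m$. By Jensen's inequality and Hoeffding's lemma,
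\[e^{4\eps^2m}\leqslant\EE[e^{4\eps Y}\mid\mathcal A]\leqslant e^{2\eps^2m}/\PP(\mathcal A).\]
Solve for $m$ and sum over the classes.
\end{proof}

A \emph{labelling} of a finite set $V$ is a map $\sigma:V\to\{-1,0,1\}$. If $\sigma$ is random under a probability measure $\nu$, we measure the dependence between two labels by
\[G_\nu(u,v):=\sum_{i,j\in\{-1,0,1\}}\bigl(\nu(\sigma_u=i,\sigma_v=j)-\nu(\sigma_u=i)\nu(\sigma_v=j)\bigr)^2.\]
This is a Gram matrix. Indeed, let $z_{u,i}:=\mathbf 1_{\{\sigma_u=i\}}-\nu(\sigma_u=i)\in L^2(\nu)$ and $g_u:=\sum_iz_{u,i}\otimes z_{u,i}$. Then
\begin{equation}\label{eq:gram}
G_\nu(u,v)=\langle g_u,g_v\rangle\in[0,1]\qquad\text{and}\qquad\|g_u\|\leqslant1.
\end{equation}

The next lemma is a form of the pinning lemma of Montanari~\cite{Montanari} and of Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem:pin}
Let $\sigma$ be a random labelling of $V$ under a probability measure $\nu_0$, and let $r$ be a positive integer. There is an event $\mathcal B$ with $\nu_0(\mathcal B)\geqslant3^{-r}$ such that $\nu:=\nu_0(\,\cdot\mid\mathcal B)$ satisfies
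\[\sum_{u,v\in V}G_\nu(u,v)\leqslant6|V|^2/r.\]
\end{lemma}
\begin{proof}
For any $u,v_1,\dots,v_r\in V$, the chain rule gives
\[\sum_{i=1}^rI(\sigma_u;\sigma_{v_i}\mid\sigma_{v_1},\dots,\sigma_{v_{i-1}})\leqslant H(\sigma_u)\leqslant\log3.\]
Averaging over $u,v_1,\dots,v_r$, we find a set $R$ of fewer than $r$ vertices with
\[\sum_{u,v}I(\sigma_u;\sigma_v\mid\sigma|_R)\leqslant|V|^2(\log3)/r.\]
By Pinsker's inequality, $G_\nu(u,v)$ is at most twice the mutual information of $\sigma_u$ and $\sigma_v$ under $\nu$. So if $\nu$ is obtained by conditioning on the value of $\sigma|_R$, the mean of $\sum_{u,v}G_\nu(u,v)$ is at most $3|V|^2/r$. The values of $\sigma|_R$ for which this sum exceeds $6|V|^2/r$ have total probability at most $1/2$. The values of probability less than $3^{-r}$ have total probability at most $1/3$. Let $\mathcal B$ be the event that $\sigma|_R$ takes some fixed value of neither kind.
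\end{proof}

To pass from typical pairs of vertices to adjacent pairs we use the spectrum of the cube. This step is close in spirit to~\cite{BRS}.

\begin{lemma}\label{lem:fourier}
For any vectors $(h_u)_{u\in Q_n}$ in a real Hilbert space and any $\delta>0$,
\[\sum_u\|(Ah)_u\|^2\leqslant\delta^2\sum_u\|h_u\|^2+2e^{-\delta^2n/2}\sum_{u,v}|\langle h_u,h_v\rangle|.\]
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,n\}$, let $\hat h(S):=N^{-1/2}\sum_u(-1)^{\sum_{j\in S}u_j}h_u$ and $\lambda_S:=1-2|S|/n$. The left-hand side equals $\sum_S\lambda_S^2\|\hat h(S)\|^2$. By Parseval's identity, the sets with $|\lambda_S|\leqslant\delta$ contribute at most $\delta^2\sum_u\|h_u\|^2$. By Hoeffding's inequality there are at most $2Ne^{-\delta^2n/2}$ other sets. Each of them satisfies $\|\hat h(S)\|^2\leqslant N^{-1}\sum_{u,v}|\langle h_u,h_v\rangle|$.
\end{proof}

\subsection{The decoupling lemma}
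Given $p$, $\eps$ and a measure $\nu$, call an edge $uv$ \emph{weak} if $\nu(uv\text{ is open})<p-\eps$, and \emph{correlated} if $G_\nu(u,v)>\eps^2$.

\begin{lemma}\label{lem:key}
For all $\eps,\beta\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $\ell\geqslant1$. Consider an $e^{cn}$-decomposable model with edge-probability at least $p$ on $\ell$ disjoint copies of $Q_n$. Let $\sigma$ be a random labelling of the vertices, and let $\mathcal E$ be an event with $\PP(\mathcal E)>\exp(-\ell\,2^{n/2})$.

Then there are an event $\mathcal A\subseteq\mathcal E$ of positive probability, a copy $Q$ of the cube and a set $W\subseteq Q$ with the following properties, where $\nu:=\PP(\,\cdot\mid\mathcal A)$.
\begin{enumerate}[(i)]
\item We have $\dens(W)\leqslant\beta$, and at most a proportion $\beta$ of the edges of $Q$ are weak or correlated.
\item Every $u\in Q\setminus W$ lies in fewer than $n/3$ correlated edges, and no weak edge contains $u$ or a neighbour of $u$.
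\item Every $f:Q\to\{\pm1\}$ that is separated by $W$ satisfies $|\bar f|\geqslant1-\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $t>t_*$ with $t^{1/4}\geqslant9\eps^{-4}$ and $7C_0/\sqrt t\leqslant\beta$. Put
\[c:=\frac{\eps^4}{300\,t},\qquad r:=\lceil\ell Ne^{-2cn}\rceil,\]
so that $\ell\,2^{n/2}\leqslant r\leqslant2\ell Ne^{-2cn}$.

Apply Lemma~\ref{lem:pin} with $\nu_0=\PP(\,\cdot\mid\mathcal E)$, and let $\mathcal A:=\mathcal E\cap\mathcal B$. Write $G$ for $G_\nu$. The sum of $G$ over all pairs of vertices is at most $6\ell Ne^{2cn}$. Also $\PP(\mathcal A)\geqslant e^{-r}3^{-r}\geqslant e^{-3r}$, so by Lemma~\ref{lem:weak} there are at most $3\eps^{-2}\ell Ne^{-cn}$ weak edges. By Markov's inequality, some copy $Q$ satisfies both
\begin{equation}\label{eq:copy}
\sum_{u,v\in Q}G(u,v)\leqslant18Ne^{2cn}\qquad\text{and}\qquad\#\{\text{weak edges of }Q\}\leqslant9\eps^{-2}Ne^{-cn}.
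\end{equation}
For $u\in Q$, let $\Gamma(u):=\frac1n\sum_{v\sim u}G(u,v)$.

\begin{claim}\label{cl:weighted}
Every probability measure $\varphi$ on $Q$ with $\max\varphi\leqslant n^6/N$ satisfies
\[\sum_u\varphi(u)\Gamma(u)^2\leqslant14c+D(\varphi).\]
\end{claim}
\begin{proof}
Let $h_u:=\sqrt{\varphi(u)}\,g_u$, with $g_u$ as in \eqref{eq:gram}. By Lemma~\ref{lem:fourier} with $\delta^2=6c$, and by \eqref{eq:copy},
\[\sum_u\|(Ah)_u\|^2\leqslant6c+2e^{-3cn}\cdot18n^6e^{2cn}\leqslant7c\]
for $n$ large. On the other hand, \eqref{eq:gram} gives
\begin{align*}
\|(Ah)_u\|\geqslant\langle g_u,(Ah)_u\rangle&=\frac1n\sum_{v\sim u}\sqrt{\varphi(v)}\,G(u,v)\\
&\geqslant\sqrt{\varphi(u)}\,\Gamma(u)-\frac1n\sum_{v\sim u}\Bigl|\sqrt{\varphi(v)}-\sqrt{\varphi(u)}\Bigr|.
\end{align*}
By the Cauchy--Schwarz inequality,
\[\varphi(u)\Gamma(u)^2\leqslant2\|(Ah)_u\|^2+\frac2n\sum_{v\sim u}\Bigl(\sqrt{\varphi(v)}-\sqrt{\varphi(u)}\Bigr)^2.\]
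Sum over $u$ and use \eqref{eq:dirichlet}.
\end{proof}

Let $W_1$ be the set of vertices of $Q$ that lie in at least $n/3$ correlated edges. Let $W_2$ consist of the endpoints of the weak edges of $Q$ together with their neighbours. Then (ii) holds for $W:=W_1\cup W_2$.

Let $\varphi$ be as in the claim. Since $\Gamma\geqslant\eps^2/3$ on $W_1$, we have
\[\varphi(W_1)\leqslant9\eps^{-4}\bigl(14c+D(\varphi)\bigr)\leqslant\frac1{2t}+t^{1/4}D(\varphi).\]
By \eqref{eq:copy}, $\varphi(W_2)\leqslant18\eps^{-2}n^6(n+1)e^{-cn}\leqslant1/(2t)$ for $n$ large. Thus $W$ is $(t,n^6)$-thin. In particular $\dens(W)\leqslant1/t\leqslant\beta$, and (iii) follows from Proposition~\ref{prop:iso}.

Finally, the claim with $\varphi$ uniform shows that $\bar\Gamma\leqslant\sqrt{14c}$. The proportion of correlated edges is therefore at most $\eps^{-2}\sqrt{14c}\leqslant\beta/2$. By \eqref{eq:copy}, the proportion of weak edges is at most $\beta/2$ for $n$ large. This gives (i).
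\end{proof}

\section{Bond percolation}\label{sec:bond}

\subsection{The largest component in the hypercube}
\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Write $\theta:=\theta(p)$, $\gamma:=2p-1$ and $q:=1-p$. The hypothesis $p>2-\sqrt2$ is equivalent to $\sqrt\gamma>q$. Since $\theta>1/\sqrt2>2/3$, we may decrease $\eta$ so that $\theta-\eta>2/3$. Put $\beta:=\eta/4$, and choose $\eps>0$ so small that
\begin{equation}\label{eq:s}
s:=\sqrt{\gamma-4\eps}\quad\text{satisfies}\quad s>q+\eps\quad\text{and}\quad s>\sqrt\gamma-\eta.
\end{equation}
Let $c$ be given by Lemma~\ref{lem:key}. Let $\mathcal E$ be the event in the theorem, and suppose for a contradiction that $\PP(\mathcal E)>\exp(-\ell\,2^{n/2})$.

On $\mathcal E$, each cube contains a union of components whose density lies in $[1-\theta+\eta,\ \theta-\eta]$. Indeed, if some component has density at least $1-\theta+\eta$, we take that component. Otherwise we add components one at a time until this density is reached, and note that $2(1-\theta+\eta)\leqslant\theta-\eta$. Choose such a union in each cube by a fixed rule, and let $\sigma$ be $1$ on the chosen unions and $-1$ elsewhere. Outside $\mathcal E$, let $\sigma\equiv1$.

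Take $\nu$, $Q$ and $W$ from Lemma~\ref{lem:key}, and define $x(u):=\EE_\nu\sigma_u$ for $u\in Q$. On $\mathcal E$, the average of $\sigma$ over $Q$ has absolute value at most $2(\theta-\eta)-1$. Hence
\begin{equation}\label{eq:balanced}
|\bar x|\leqslant\sqrt\gamma-2\eta.
\end{equation}

The endpoints of an open edge have the same label. So if $uv$ is not weak, then $\EE_\nu\sigma_u\sigma_v\geqslant\gamma-2\eps$ and
\begin{equation}\label{eq:lip}
|x(u)-x(v)|\leqslant2(q+\eps).
\end{equation}
If in addition $uv$ is not correlated, then the covariance of $\sigma_u$ and $\sigma_v$ is at most $2\sqrt{G_\nu(u,v)}\leqslant2\eps$. In that case $x(u)x(v)\geqslant s^2$, and by the AM--GM inequality,
\begin{equation}\label{eq:bias}
x(u)\text{ and }x(v)\text{ are non-zero with the same sign, and }|x(u)+x(v)|\geqslant2s.
\end{equation}

Let $f(u):=1$ if $x(u)>0$, and $f(u):=-1$ otherwise.

\begin{claim}
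The set $W$ separates $f$.
\end{claim}
\begin{proof}
Suppose that $u,v\notin W$ are adjacent, with $f(u)=1$ and $f(v)=-1$. Each of them lies in fewer than $n/3$ correlated edges. So there is a direction $j$, different from that of $uv$, such that with $u':=u+e_j$ and $v':=v+e_j$ neither $uu'$ nor $vv'$ is correlated. By Lemma~\ref{lem:key}(ii), no edge of the square $uvv'u'$ is weak. Apply \eqref{eq:bias} to $uu'$ and $vv'$, and \eqref{eq:lip} to $uv$ and $u'v'$. We obtain
\[4s\leqslant\bigl(x(u)+x(u')\bigr)-\bigl(x(v)+x(v')\bigr)\leqslant4(q+\eps),\]
contradicting \eqref{eq:s}.
\end{proof}

By Lemma~\ref{lem:key}(iii), $f$ takes the same value on all but a proportion $\beta/2$ of the vertices. Together with Lemma~\ref{lem:key}(i), this shows that all but a proportion $2\beta$ of the edges satisfy \eqref{eq:bias} with one and the same sign. Now $\bar x$ is the average of $(x(u)+x(v))/2$ over all edges $uv$, and $|x|\leqslant1$. Therefore
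\[|\bar x|\geqslant(1-2\beta)s-2\beta\geqslant s-4\beta>\sqrt\gamma-2\eta,\]
contradicting \eqref{eq:balanced}.
\end{proof}

\subsection{From the hypercube to the lattice}
As in~\cite{FP,BJSS}, we join up large components in neighbouring fibres. Put $n:=d-2$. For $y\in\Z^2$, the \emph{fibre} $F_y:=\{y\}\times\{0,1\}^n$ is a copy of $Q_n$ in $\Z^d$. If $yy'$ is an edge of $\Z^2$, then $F_y\cup F_{y'}$ induces a copy of $Q_{n+1}$. We need a standard Peierls argument.

\begin{lemma}\label{lem:peierls}
Suppose the edges of $\Z^2$ are randomly declared good or bad, in such a way that for every $\ell$, any $\ell$ pairwise vertex-disjoint edges are all bad with probability at most $4^{-7\ell}$. Then the good edges almost surely form an infinite component.
\end{lemma}
\begin{proof}
If all good components are finite, then the origin is surrounded by arbitrarily long dual cycles that cross only bad edges. At most $L3^L$ dual cycles of length $L$ surround the origin. Among the $L$ edges crossed by such a cycle, at least $L/7$ are pairwise vertex-disjoint, so all $L$ are bad with probability at most $4^{-L}$. Apply the Borel--Cantelli lemma.
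\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Choose $\eta>0$ with $\theta(p)-\eta>2/3$, and let $c$ be half the constant given by Theorem~\ref{thm:cube}. Say that a cube \emph{fails} if no component of the open subgraph it induces contains more than two thirds of its vertices. Call an edge $yy'$ of $\Z^2$ bad if one of the three cubes $F_y$, $F_{y'}$ and $F_y\cup F_{y'}$ fails, and good otherwise.

If $yy'$ is good, then the largest component of $F_y\cup F_{y'}$ has more than $4N/3$ vertices, and so more than $N/3$ in each fibre. It therefore meets the largest component of $F_y$ and the largest component of $F_{y'}$. Consequently an infinite good component in $\Z^2$ yields an infinite open component in $\Z^2\times\{0,1\}^n$.

Suppose $\ell$ pairwise vertex-disjoint edges are all bad. Then for one of $3^\ell$ choices of a cube for each edge, all the chosen cubes fail. These cubes are disjoint, and at least $\ell/2$ of them have the same dimension. By Theorem~\ref{thm:cube}, the probability that this happens is at most $3^\ell\exp(-\ell\,2^{n/2}/2)$. For $d$ large this is at most $4^{-7\ell}$, and Lemma~\ref{lem:peierls} applies.
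\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=o(d)$, then Remark~\ref{rem:colour} and Theorem~\ref{thm:lattice} give $\limsup_{d}p_{k,c}(\Z^d)\leqslant2-\sqrt2$, and Proposition~\ref{prop:lower} gives the matching lower bound. If $k/d\to\infty$, apply Proposition~\ref{prop:large} with $L=\lfloor k/d\rfloor$.
\end{proof}

\section{Site percolation}\label{sec:site}

\begin{proof}[Proof of Theorem~\ref{thm:site}]
Let $c_1$ be given by Lemma~\ref{lem:key} with $\eps:=\rho^2/200$ and $\beta:=\rho/50$, and let $c:=\min\{c_1,1/10\}/2$. We keep the notation $n$, $N$ and $F_y$ of the previous section.

Say that a fibre \emph{fails} if more than $\rho N/5$ of its open vertices lie outside its largest open cluster, where clusters are taken within the fibre. Say that the matching between two adjacent fibres \emph{fails} if fewer than $\rho N/2$ of its edges are open.

\begin{claim}\label{cl:fibres}
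Any $\ell$ distinct fibres all fail with probability at most $\exp(-\ell\,2^{n/2})$.
\end{claim}
\begin{proof}
Suppose not, and let $\mathcal E$ be the event that they all fail. On $\mathcal E$, label the closed vertices $0$, and label the open clusters $\pm1$ so that each sign appears at least $\rho N/15$ times in each fibre. To do so, give the label $1$ to the largest cluster if it has at least $\rho N/15$ vertices, and otherwise to clusters taken one at a time until this number is reached. Outside $\mathcal E$, use the label $0$ everywhere.

Take $\nu$, $Q$ and $W$ from Lemma~\ref{lem:key}, with $p=\rho$. Put $a_u:=\nu(\sigma_u=1)$ and $b_u:=\nu(\sigma_u=-1)$. Each of these has average at least $\rho/15$ over $Q$. The endpoints of an open edge have the same non-zero label, so every edge $uv$ that is not weak satisfies
\begin{equation}\label{eq:overlap}
\min\{a_u,a_v\}+\min\{b_u,b_v\}\geqslant\rho-\eps\geqslant\rho/2.
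\end{equation}

Let $u\in Q\setminus W$, and choose an edge $uv$ that is neither weak nor correlated. Adjacent vertices never have opposite non-zero labels, so $a_ub_v\leqslant\eps$ and $b_ua_v\leqslant\eps$. By \eqref{eq:overlap} we have $\max\{a_v,b_v\}\geqslant\rho/4$. Hence
\begin{equation}\label{eq:pure}
\min\{a_u,b_u\}\leqslant4\eps/\rho=\rho/50\qquad\text{for all }u\in Q\setminus W.
\end{equation}

Let $f(u):=1$ if $a_u\geqslant b_u$, and $f(u):=-1$ otherwise. If $u,v\notin W$ were adjacent with $f(u)\neq f(v)$, then by \eqref{eq:pure} the left-hand side of \eqref{eq:overlap} would be at most $\rho/25$. So $W$ separates $f$, and $f$ takes one value on all but a proportion $\beta/2$ of the vertices. By \eqref{eq:pure} and the bound $\dens(W)\leqslant\beta$, one of $a$ and $b$ has average at most
\[\rho/50+3\beta/2=\rho/20<\rho/15,\]
a contradiction.
\end{proof}

Next, let $\mathcal E$ be the event that $\ell$ given disjoint matchings all fail, and suppose it has positive probability. Conditionally on $\mathcal E$, at least a third of their $\ell N$ edges are open with probability less than $3\rho/4$. Lemma~\ref{lem:weak}, applied with $\rho/4$ in place of $\eps$, gives for $d$ large
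\[\PP(\mathcal E)\leqslant\exp\bigl(-\rho^2\ell Ne^{-cd}/24\bigr)\leqslant\exp(-\ell\,2^{n/2}).\]

Call an edge $yy'$ of $\Z^2$ bad if $F_y$, $F_{y'}$ or the matching between them fails, and good otherwise. If $yy'$ is good, then the largest clusters of the two fibres are joined by an open edge, because $\rho/2>2\rho/5$. As before, $\ell$ pairwise vertex-disjoint edges are all bad with probability at most $3^\ell\exp(-\ell\,2^{n/2}/2)$. Lemma~\ref{lem:peierls} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:site}]
The induced bond model of a $k$-independent site model is $k$-independent, and so it is $e^{o(d)}$-decomposable by Remark~\ref{rem:colour}.

For (i), suppose each vertex is open with probability at least $p>1/2$. Then each edge is open with probability at least $2p-1$, and Theorem~\ref{thm:site} applies. For the lower bound, use the shells of Section~\ref{sec:lower}. For odd $r$, open the vertices of $T_r$ independently with probability $1/2$. A vertex of an even shell that has a parent is open if and only if its parent is closed. All remaining vertices are open. This model is $3$-independent, each vertex is open with probability at least $1/2$, and for odd $r$ no open edge joins $T_r$ to $T_{r+1}$.

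For (ii), let $\kappa_j$ be the covariance of the states of two vertices adjacent in direction $j$. For $u\in\{0,1\}^d$, put $z_u:=\mathbf 1_{\{u\text{ is open}\}}-p$ and $h_u:=z_u\otimes z_u$. Then $\|h_u\|\leqslant1$, and $\langle h_u,h_v\rangle=(\EE z_uz_v)^2$ vanishes when $u$ and $v$ are at distance at least $k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:fourier}, for every fixed $\delta>0$,
\[\Bigl(\frac1d\sum_{j=1}^d\kappa_j^2\Bigr)^2=\Bigl(2^{-d}\sum_u\langle h_u,(Ah)_u\rangle\Bigr)^2\leqslant\delta^2+2e^{-\delta^2d/2}\binom{d+k}{k}=\delta^2+o(1).\]
So for $d$ large, at least $d/2$ directions satisfy $|\kappa_j|\leqslant p^2/2$. In the sublattice they span, every edge is open with probability at least $p^2/2$. Apply Theorem~\ref{thm:site} to this sublattice.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Other ranges of dependence}
In Proposition~\ref{prop:lower}, the outer neighbours of a corner of a shell all copy the same variable. They lie at distance $2$ from each other, which is why the construction needs $k\geqslant3$. Theorem~\ref{thm:lattice} and the lower bound of~\cite{DFH} leave a small gap for $k=2$.

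\begin{problem}
Determine $\lim_{d\to\infty}p_{2,c}(\Z^d)$, which lies in $[4-2\sqrt3,\ 2-\sqrt2]$.
\end{problem}

Theorem~\ref{thm:main} shows that the passage from $2-\sqrt2$ to $1$ takes place when $k$ is proportional to $d$.

\begin{problem}
For $\alpha>0$, show that $p_{\lceil\alpha d\rceil,c}(\Z^d)$ converges as $d\to\infty$, and find its limit.
\end{problem}

\subsection{Translation-invariant models}
The models of Section~\ref{sec:lower} place their barriers at fixed positions. Corollary~\ref{cor:site} shows that for site percolation some such inhomogeneity is necessary. Our proof of this uses the fact that adjacent open vertices always lie in the same cluster, so it does not carry over to bond models.

\begin{question}
Fix $k$ and $p>0$. For $d$ large, does every translation-invariant $k$-independent bond percolation model on $\Z^d$ with edge-probability at least $p$ percolate?
\end{question}

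\end{document}
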